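\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ev}{ev}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Compact contact manifolds of Fujiki class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

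\begin{abstract}
We prove that a compact contact manifold of Fujiki class which is not rationally connected is, outside a subset of codimension at least two, an open subset of $\bP T_Y$ for a compact K\"ahler manifold $Y$. In the rationally connected case, we construct infinitely many Moishezon contact threefolds which are not equivariantly bimeromorphic, as contact manifolds, to any K\"ahler one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $2n+1\geq 3$. A \emph{contact structure} on $X$ is a form $\theta\in H^0(X,\Omega^1_X\otimes L)$, with values in a line bundle $L$, such that $\theta\wedge(d\theta)^n$ has no zeros. We write $\cD=\ker\theta$, and we have $-K_X=(n+1)L$. The standard compact examples are the following.
\begin{itemize}
\item The projectivized tangent bundle $\bP T_Y$ of a compact manifold $Y$, with its tautological form.
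\item The adjoint variety of a simple Lie algebra.
\end{itemize}

Among K\"ahler manifolds there are no others. The projective case was reduced to the Fano case in \cite{KPSW,Demailly}, and the latter is settled in the recent preprints \cite{OpenAI,HLW} (see also \cite{Fu}). The non-projective case is due to J.~Liu \cite{Liu}. One is thus led to ask the same question for manifolds of \emph{Fujiki class}, that is, for compact manifolds bimeromorphic to K\"ahler ones. Frantzen and Peternell \cite{FP} proved that a contact threefold of Fujiki class which is not rationally connected is of the form $\bP T_Y$. Buczy\'nski and Peternell \cite{BP} proved that $\bP^3$ is the only Moishezon contact threefold with $b_2=1$. We are not aware of any earlier structure theorem in higher dimension. Our main result is the following.

\begin{thm}
\label{thm.Main}
Let $X$ be a compact contact manifold of Fujiki class which is not rationally connected. Then there exist a compact K\"ahler manifold $Y$ and a closed analytic subset $Z\subset X$ of codimension at least two such that $X\setminus Z$ is isomorphic, as a contact manifold, to a Zariski open subset of $\bP T_Y$ containing the general fiber of $\bP T_Y\to Y$.
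\end{thm}

This applies in particular to all contact manifolds of Fujiki class which are not Moishezon. The main step is a biholomorphic statement, in which $X$ is required to be neither compact nor bimeromorphic to a K\"ahler manifold.

\begin{thm}
\label{thm.Submersion}
Let $X$ be a contact manifold, and let $h\colon X\to T$ be a proper submersion onto a manifold of positive dimension. Assume that the fibers of $h$ are connected uniruled Moishezon manifolds. Then $X$ is isomorphic, as a contact manifold, to $\bP T_Y$ for a complex manifold $Y$, and $h$ factors through $Y$.
\end{thm}

For rationally connected manifolds, the K\"ahler classification breaks down. This happens already for almost homogeneous threefolds, in contrast with \cite[Theorem 3.11]{PS}, and equivariant bimeromorphic maps do not repair it.

\begin{thm}
\label{thm.Examples}
For every $k\geq 4$, there exists a smooth rationally connected Moishezon contact threefold $X_k$ on which $\PGL_2$ acts by contact automorphisms, with an open orbit whose stabilizer is dihedral of order $2k$. It has the following properties.
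\begin{enumerate}
\item There is no $\PGL_2$-equivariant bimeromorphic contact map from $X_k$ to a compact K\"ahler contact manifold with a holomorphic $\PGL_2$-action.
\item There is no almost holomorphic fibration from $X_k$ onto a curve or a surface whose general fiber is uniruled.
\end{enumerate}
In particular, $X_k$ is neither K\"ahler nor a projectivized tangent bundle.
\end{thm}

The proofs in \cite{KPSW,Liu} start from an extremal ray, which provides an unsplit family of rational curves. On a manifold of Fujiki class an effective curve can be homologous to zero, and no such family is available. We work instead with the Hamiltonian vector field of a local function $f$ on the base of the rational quotient. These vector fields already appear in \cite[Proposition 2.11]{KPSW} and in \cite{Liu}; the new point is the study of their flow on the symplectization of $X$. By the theorem of Bogomolov and McQuillan \cite{BM,KST}, the trajectories are rational functions of time. If one of them escapes in finite time, the vector field has a zero with an integral eigenvalue $e\geq2$. Since $\bC^*$ acts freely on the symplectization, each such zero produces another one with a larger eigenvalue. Hence no trajectory escapes, and this gives Theorem \ref{thm.Submersion}. We deduce Theorem \ref{thm.MainThm} by finding a free rational curve in the limit of the trajectories along a degenerate divisor.

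Two questions remain open. We do not know whether one can always take $Z=\emptyset$ in Theorem \ref{thm.MainThm}, allowing $Y$ to be of Fujiki class, as is the case when $X$ is K\"ahler \cite{Liu} or $n=1$ \cite{FP}. Nor do we classify the rationally connected case.

We use Grothendieck's convention, so the points of $\bP T_Y$ are the lines in the cotangent spaces of $Y$. The Barlet space of $X$ is denoted by $\sB(X)$. A subvariety is called \emph{integral} if $\theta$ vanishes on its smooth locus. The standard facts on free rational curves \cite[II.3]{Kollar} hold on complex manifolds, and we use them without comment.

\section{Hamiltonian flows}
\label{s.Flows}

Let $(X,L)$ be a contact manifold. The form $\theta$ embeds $L^{-1}$ into $\Omega^1_X$. Let $M$ be the complement of the zero section in $L^{-1}$, and let $\lambda$ be the restriction of the Liouville form to $M$. Then $\omega=d\lambda$ is symplectic, and $\bC^*$ acts freely on $M$ by scaling. After trivializing $L$ locally, we regard $\theta$ as an ordinary form and write the points of $M$ as $\tau\theta_x$, so that $\lambda=\tau\theta$.

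In this section, $f$ is a holomorphic function on $X$ without critical points.

\subsection{Trajectories}

Define locally a vector field $v_f$ and a function $a_f$ by
\[
\theta(v_f)=0,\qquad \iota_{v_f}d\theta=df-a_f\theta .
\]
The fields $v_f$ form a global section of $T_X\otimes L^{-1}$, which is tangent to the level sets of $f$. Its zero set $Z_f$ is the locus where $df$ is proportional to $\theta$, and $a_f$ has no zeros on $Z_f$. The Hamiltonian field on $M$, defined by $\iota_{H_f}\omega=df$, is
\[
H_f=\tau^{-1}v_f+a_f\,\partial_\tau .
\]
It satisfies $\cL_{H_f}\lambda=df$, and it preserves the preimage of $Z_f$. If $X=\bP T_Y$ and $f$ comes from $Y$, its flow is $\xi\mapsto\xi+s\,df$. In this case $Z_f$ is the section $[df]$, and the leaves of $v_f$ are the lines in the fibers which meet this section.

By a \emph{trajectory} we mean an integral curve $\gamma(s)$ of $H_f$ lying over $X\setminus Z_f$. Its projection $\bar\gamma$ to $X$ and its fiber coordinate $\tau$ satisfy
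\begin{equation}
\label{eq.ODE}
\tau\,\bar\gamma'=v_f(\bar\gamma),\qquad \tau'=a_f(\bar\gamma).
\end{equation}
We call $\gamma$ \emph{rational} if $\bar\gamma$ extends to a holomorphic map $\bP^1\to X$. By the first equation, $\gamma$ is then a meromorphic section of $\bar\gamma^*L^{-1}$. It is \emph{complete} if $\gamma(s)\in M$ for all $s\in\bC$.

\begin{lem}
\label{lem.Leaf}
Let $\nu\colon\bP^1\to X$ be the normalization of a rational curve which is tangent to $v_f$ and not contained in $Z_f$. If $\deg\nu^*L\geq1$, then $\deg\nu^*L=1$, the set $\nu^{-1}(Z_f)$ is a single point, and every trajectory over the curve is rational, with $\bar\gamma$ birational onto its image.
\end{lem}

\begin{proof}
The local flows of $v_f$ preserve the branches of the curve. So $v_f$ lifts to a holomorphic section $v(t)\partial_t$ of $T_{\bP^1}\otimes\nu^*L^{-1}$, which vanishes exactly over $Z_f$. It has $2-\deg\nu^*L$ zeros. Away from them, the trajectories are the horizontal sections of the connection $d\tau/\tau=a_f\,dt/v$ on $\nu^*L^{-1}$. As this bundle has non-zero degree, there is at least one zero. Hence $\deg\nu^*L=1$ and there is one simple zero, say $t=\infty$. The connection has a logarithmic pole there, so a horizontal section is meromorphic on $\bP^1$, without zeros or poles on $\bC$. The same then holds for the form $ds=\tau\,dt/v$. Thus $s$ is an affine function of $t$.
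\end{proof}

Note that this proof only needs $f$ to be given by analytic continuation along $\nu$.

\subsection{Zeros}

Let $z\in Z_f$, and let $S$ be the level set of $f$ through $z$. Near $z$, put $\eps=-v_f/a_f$ and $\beta=\theta|_S$. Since $T_zS=\cD_z$, the form $d\beta$ is symplectic near $z$, and
\[
\beta(\eps)=0,\qquad \iota_\eps d\beta=\beta,\qquad \cL_\eps\beta=\beta .
\]
Let $A_z$ be the linear part of $\eps|_S$ at $z$. It does not depend on the trivialization of $L$, and
\[
d\beta(A_zu,u')+d\beta(u,A_zu')=d\beta(u,u')\qquad(u,u'\in T_zS).
\]
Therefore $\ker A_z$ is isotropic, and for every $\mu\in\bC$ we have
\begin{equation}
\label{eq.Symmetry}
\dim\ker(A_z-\mu)=\dim\ker\bigl(A_z-(1-\mu)\bigr).
\end{equation}

\begin{lem}
\label{lem.Escape}
Let $\gamma$ be a rational trajectory.
\begin{enumerate}
\item The point $\bar\gamma(\infty)$ lies in $Z_f$.
\item Suppose that $\gamma(s_0)\notin M$ for some $s_0\in\bC$. Then $z=\bar\gamma(s_0)$ lies in $Z_f$. If $\bar\gamma(s)-z$ vanishes to order $j$ at $s_0$ in local coordinates, then $1+j$ is an eigenvalue of $A_z$.
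\end{enumerate}
\end{lem}

\begin{proof}
Near $s=\infty$ we have $\bar\gamma'=O(s^{-2})$, and $\tau=O(s)$ by \eqref{eq.ODE}. So $v_f(\bar\gamma)$ tends to zero, which proves (1).

Near $s_0$, the function $\tau$ is meromorphic and its derivative is holomorphic. Hence $\tau$ is holomorphic, and $\tau(s_0)=0$. By \eqref{eq.ODE} we get $v_f(z)=0$ and $\tau=a_f(z)(s-s_0)+\cdots$. Thus
\[
\eps(\bar\gamma)=-(s-s_0)\bigl(1+O(s-s_0)\bigr)\bar\gamma' .
\]
The leading Taylor coefficient of $\bar\gamma(s)-z$ is therefore an eigenvector of $A_z$ with eigenvalue $-j$. We conclude by \eqref{eq.Symmetry}.
\end{proof}

\begin{lem}
\label{lem.Model}
Suppose that $\dim_zZ_f\geq n+1$. Then $Z_f$ is smooth of dimension $n+1$ at $z$. Near $z$ there is a holomorphic retraction $\pi$ onto $Z_f$, which sends each point to the zero of $v_f$ in the closure of its local leaf. The fibers of $\pi$ are integral. The map
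\[
x\longmapsto[\theta_x]\in\bP T_{Z_f,\pi(x)}
\]
is a contact isomorphism from a neighborhood of $z$ onto a neighborhood of $[df_z]$ in $\bP T_{Z_f}$, and it takes the flow of $H_f$ to $\xi\mapsto\xi+s\,df$.
\end{lem}

\begin{proof}
The Zariski tangent space of $Z_f$ meets $T_zS$ in a subspace of $\ker A_z$ of dimension at least $n$. As $\ker A_z$ is isotropic, it has dimension $n$, and so does $\ker(A_z-1)$ by \eqref{eq.Symmetry}. Hence the equations $\eps=0$ have rank at least $n$, and $Z_f$ is smooth of dimension $n+1$. The same argument at nearby points shows that the linear part of $\eps$ is the identity on the normal bundle of $Z_f$.

Choose coordinates $(q,p)$ with $Z_f=\{p=0\}$. Then $\eps(q)=O(|p|)$ and $\eps(p)=p+O(|p|^2)$. If $\varphi_t$ is the flow of $\eps$, the functions $q\circ\varphi_t$ and $e^{-t}p\circ\varphi_t$ converge as $t\to-\infty$ to new coordinates, in which $\eps=\sum p_i\partial_{p_i}$. Put $\pi(q,p)=q$. Then $f=f\circ\pi$. On a level set of $f$, the equation $\cL_\eps\beta=\beta$ gives
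\[
\beta=\sum p_i\alpha_i+\sum b_i(q)\,dp_i,
\]
where the $\alpha_i$ are forms in $q$. The equation $\beta(\eps)=0$ gives $b_i=0$. So $\theta$ vanishes on the fibers of $\pi$. The induced map from $M$ to the cotangent bundle of $Z_f$ preserves $f$ and the Liouville forms. It is therefore \'etale and preserves $H_f$.
\end{proof}

\section{Proof of Theorem \ref{thm.Submersion}}
\label{s.Submersion}

Let $h\colon X\to T$ be as in Theorem \ref{thm.Submersion}. Until the last step we assume that $T$ is a ball, and we let $f$ be the pull-back of a coordinate function on $T$.

\begin{lem}
\label{lem.Rational}
The field $v_f$ is tangent to the fibers of $h$, and every trajectory is rational.
\end{lem}

\begin{proof}
Let $F$ be a fiber. It contains free rational curves $C$, and these satisfy $(n+1)L\cdot C=-K_F\cdot C>0$. Hence $H^0(F,L^{-1})=0$. For any function $g$ coming from $T$, the section $dg(v_f)$ of $L^{-1}$ thus vanishes, so $v_f$ is tangent to $F$. It does not vanish identically on $F$, for otherwise $df$ would trivialize $L^{-1}|_F$. So it defines a foliation of rank one on $F$, with tangent sheaf $L|_F(\Delta)$ for a divisor $\Delta\geq0$.

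We use the following theorem \cite{BM}, \cite[Theorem 1]{KST}: if a foliation on a projective manifold is regular and ample along a curve, then the closure of the leaf through a general point of that curve is a rationally connected variety of dimension equal to the rank. Let $F'\to F$ be a modification with $F'$ smooth and projective. A general deformation of $C$ avoids its center and the singular set of the foliation, and is not contained in $\Delta$. Hence the general leaves are rational curves, which form an algebraic family on $F'$. A general one is free in $F$, so it has positive $L$-degree and Lemma \ref{lem.Leaf} applies to it.

Now let $\gamma$ be any trajectory over $F$. Near $s=0$ it is a limit of trajectories $\gamma_i$ over general leaves. The graphs of the $\bar\gamma_i$ lift to curves of bounded degree in $\bP^1\times F'$, so a subsequence converges. The image of the limit cycle in $\bP^1\times F$ contains the graph of a map $\bP^1\to F$, and this map agrees with $\bar\gamma$ near $s=0$.
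\end{proof}

The next statement takes the place of the unsplitness used in \cite{KPSW,Liu}.

\begin{prop}
\label{prop.Complete}
Every trajectory is complete.
\end{prop}

\begin{proof}
Suppose that a trajectory over a fiber $F$ is not complete. By Lemma \ref{lem.Escape}, some $A_z$ with $z\in Z_f\cap F$ has an integral eigenvalue $\geq2$. The characteristic polynomial of $A_z$ depends holomorphically on $z$, so it takes finitely many values on the compact analytic set $Z_f\cap F$. Let $e\geq2$ be the largest integer that occurs as an eigenvalue on this set, and let $c$ be an eigenvector of $A_z$ for $e$.

There is a holomorphic germ $\eta\colon(\bC,0)\to(S,z)$ with
\[
\eta'(0)=c,\qquad e\,t\,\eta'(t)=\eps(\eta(t)).
\]
Indeed, take coordinates centered at $z$ and write $\eta=t(c+y(t))$. The equation becomes a Briot--Bouquet system $e\,t\,y'=(A_z-e)y+tR(t,y)$, with $R$ holomorphic. It has a holomorphic solution with $y(0)=0$, because none of $2e,3e,\dots$ is an eigenvalue of $A_z$. The image of $\eta$ lies in $F$, since $h$ is constant along $v_f$.

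Over this curve we have $H_f=a_f(\partial_\tau-\tau^{-1}e\,t\,\partial_t)$. So the curve $t=\tau^{-e}$, for $|\tau|\gg0$, is a trajectory $\gamma$. We can take as its time
\[
s=\int\frac{d\tau}{a_f(\eta(\tau^{-e}))}=\tau\, b(\tau^{-e}),
\]
where $b$ is holomorphic and $b(0)\neq0$. There is no logarithmic term because $e\geq2$. It follows that
\begin{equation}
\label{eq.Monodromy}
\gamma(\zeta s)=\zeta\cdot\gamma(s)\qquad\text{whenever }\zeta^e=1.
\end{equation}
By Lemma \ref{lem.Rational}, the trajectory $\gamma$ is rational, so \eqref{eq.Monodromy} holds on all of $\bP^1$. Since $\bC^*$ acts freely on $M$, we must have $\gamma(0)\notin M$. Moreover, $\bar\gamma$ is a function of $s^e$, so the order $j$ of $\bar\gamma(s)-\bar\gamma(0)$ at $s=0$ is at least $e$. By Lemma \ref{lem.Escape}, the integer $1+j>e$ is an eigenvalue at $\bar\gamma(0)\in Z_f\cap F$. This contradicts the choice of $e$.
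\end{proof}

\begin{lem}
\label{lem.Dimension}
We have $\dim Z_f\geq n+1$.
\end{lem}

\begin{proof}
Let $N\subset M$ be a lift of a small hypersurface of $X$ transverse to $v_f$. By Proposition \ref{prop.Complete}, the trajectories $\gamma_u$ with $\gamma_u(0)=u\in N$ form a holomorphic map $\gamma\colon N\times\bC\to M$. It satisfies $\gamma^*\lambda=\lambda|_N+s\,df$.

Cover $X$ by the interiors of countably many compact coordinate polydiscs $K_i$. By Lemma \ref{lem.Rational}, the closed sets
\[
\{u\in N\mid \bar\gamma_u(s)\in K_i\text{ for all }|s|\geq j\}
\]
cover $N$. One of them has an interior point by Baire's theorem. After shrinking $N$, Riemann's extension theorem shows that $\bar\gamma$ extends to a holomorphic map $\Gamma\colon N\times\bP^1\to X$. The map $\Gamma_\infty=\Gamma(\cdot,\infty)$ takes values in $Z_f$ by Lemma \ref{lem.Escape}. Put $t=1/s$. By \eqref{eq.ODE}, the function $c=t\tau$ is holomorphic and non-zero near $t=0$.

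Let $N_0\subset N$ be a level set of $f$, so that $\dim N_0=2n-1$, and put $\alpha=\lambda|_{N_0}$. On $N_0\times\bP^1$, near $t=0$, we have $\Gamma^*\beta=tc^{-1}\alpha$. The map from $N_0\times\bP^1$ to the corresponding level set in $X$ is generically \'etale, and $d\beta$ is symplectic near $Z_f$. Hence $\alpha\wedge(d\alpha)^{n-1}$ is not identically zero. Along $t=0$ we have
\[
\Gamma^*d\beta=c^{-1}dt\wedge\alpha,
\]
so $\alpha$ vanishes on the fibers of $\Gamma_\infty|_{N_0}$. The general fiber thus has dimension at most $n-1$, and $\Gamma_\infty|_{N_0}$ has rank at least $n$. As $f\circ\Gamma_\infty=f$, the map $\Gamma_\infty$ has rank at least $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Submersion}]
Let $Y$ be an irreducible component of $Z_f$ of dimension at least $n+1$. It is proper over $T$. By Lemma \ref{lem.Model}, it is a manifold of dimension $n+1$, and there is a contact isomorphism $\Psi$ from a neighborhood of the section $[df]\subset\bP T_Y$ onto a neighborhood of $Y$ in $X$. Its lift to the symplectizations, also denoted by $\Psi$, commutes with the flows. For a covector $\xi$ on $Y$ which is not proportional to $df$, we put
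\[
\Psi(\xi)=\exp(-sH_f)\bigl(\Psi(\xi+s\,df)\bigr),\qquad |s|\gg0 .
\]
This is defined by Proposition \ref{prop.Complete}, and it does not depend on $s$. It commutes with scaling and preserves the Liouville forms. We obtain an \'etale contact map $\Psi\colon\bP T_Y\to X$ over $T$. It is proper, and hence a covering. Points outside the section $[df]$ are mapped to $X\setminus Z_f$, so each point of $Y$ has exactly one preimage. Thus $\Psi$ is an isomorphism.

If $g$ is another function without critical points coming from $T$, then $g$ comes from $Y$. The leaves of $v_g$ are therefore the lines meeting $[dg]$ in the fibers of $X\to Y$, and $g$ leads to the same fibration as $f$. For an arbitrary base $T$, the fibrations constructed over small balls consequently glue, which finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm.Main}}
\label{s.Main}

\subsection{The rational quotient}

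Let $X$ be as in Theorem \ref{thm.Main}, and let $\mu\colon X'\to X$ be a modification with $X'$ a K\"ahler manifold. As in \cite{Liu}, we first note that $X$ is uniruled. On a compact K\"ahler manifold, a $1$-form with values in the dual of a pseudoeffective line bundle is integrable \cite{Demailly}. Hence $\mu^*L^{-1}$ is not pseudoeffective, and neither are $K_X$ and $K_{X'}$. This implies that $X'$ is uniruled by \cite[Theorem 1.1]{Ou}.

Let $h\colon X\dashrightarrow T$ be the rational quotient \cite{Campana}, where $T$ is a compact manifold. Then $0<\dim T<\dim X$. There are dense Zariski open sets $X^\circ\subset X$ and $T^\circ\subset T$ such that $h\colon X^\circ\to T^\circ$ is a proper submersion with rationally connected Moishezon fibers. Moreover, a rational curve which meets a very general fiber is contained in it. By Theorem \ref{thm.Submersion}, we have $X^\circ=\bP T_{Y^\circ}$, where $Y^\circ$ is proper over $T^\circ$.

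The fibers of $X^\circ\to Y^\circ$ form an open subset of an irreducible component of $\sB(X)$. Let $Y_0$ be the normalization of this component. It is compact and of Fujiki class \cite{Fujiki}. The cycles of $Y_0$ contained in $X^\circ$ form a connected Zariski open subset, and by rigidity they are all fibers of $X^\circ\to Y^\circ$. So $Y^\circ$ is Zariski open in $Y_0$. Let
\[
q\colon\sU\to Y_0,\qquad p\colon\sU\to X
\]
be the normalized universal family. Then $p$ is a modification, and it is an isomorphism over $X^\circ$. The fibers of $q$ have pure dimension $n$, and $p$ is finite on them. Their images are integral, being limits of integral subvarieties.

Let $Y\to Y_0$ be a modification with $Y$ a K\"ahler manifold. It is an isomorphism over the general point of every divisor of $Y_0$. The map $X\dashrightarrow Y$ and the form $\theta$ define a bimeromorphic contact map
\[
\Phi\colon X\dashrightarrow\bP T_Y .
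\]
For a prime divisor $B\subset Y_0$, let $\Lambda_B\subset\bP T_Y$ be the conormal variety of its strict transform. Theorem \ref{thm.Main} will follow from the next statement.

\begin{prop}
\label{prop.Conormal}
Let $D\subset X\setminus X^\circ$ be a prime divisor, and let $B\subset Y_0$ be the image of its strict transform in $\sU$. Then $B$ is a divisor, and $\Phi^{-1}$ is a local isomorphism at the general point of $\Lambda_B$.
\end{prop}

\subsection{Limits of trajectories}

We begin the proof of Proposition \ref{prop.Conormal}. Since $q$ is equidimensional, $B$ is a divisor. The map $Y_0\dashrightarrow T$ is holomorphic at a general point of $B$, and sends it into $T\setminus T^\circ$. Near the image, choose a holomorphic function $f\not\equiv0$ on $T$ which vanishes on $T\setminus T^\circ$. After moving the point slightly in $B$, we find a neighborhood $V\subset Y_0$ of it and a coordinate $z$ on $V$ such that $B\cap V=\{z=0\}$ and $f$ pulls back to a power of $z$. In particular $V\setminus B\subset Y^\circ$.

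Over $V\setminus B$, the leaves of $v_z$ are the lines through $[dz]$ in the fibers of $q$. Projection from $[dz]$ gives a meromorphic map $q^{-1}(V)\dashrightarrow\bP^{n-1}\times V$ over $V$. We flatten its graph \cite{Hironaka} and normalize. This yields normal spaces and maps
\[
\rho\colon\sW\to\sK,\qquad r\colon\sW\to q^{-1}(V)\to X .
\]
Here $\sW\to q^{-1}(V)$ is a proper modification. The fibers of $\rho$ are connected compact curves on which $r$ is finite, and the general one is a leaf of $v_z$.

A component of the strict transform of $D$ in $\sW$ dominates a divisor $\Sigma\subset\sK$, and $\Sigma$ dominates $B\cap V$. We fix a general point of $\Sigma$ and shrink $\sK$ around it. Let $\ell_1,\dots,\ell_m$ be the components of the fiber over this point, and put $d_i=r^*L\cdot\ell_i$. Over a general disc transverse to $\Sigma$, the space $\sW$ is a normal surface whose general fiber is $\bP^1$. Therefore the $\ell_i$ are smooth rational curves, and a positive combination of the $d_i$ is equal to $1$. Each $\ell_i$ moves in a divisor $E_i\subset\sW$, whose normalization $\widetilde E_i$ is a $\bP^1$-bundle over $\Sigma$. We call $E_i$ \emph{exceptional} if $\dim r(E_i)<2n$. At least one $E_i$ is not exceptional.

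The fibers of $\widetilde E_i\to\Sigma$ are \emph{characteristic}, which means that a vector field $v$ tangent to them satisfies
\begin{equation}
\label{eq.Characteristic}
\theta(v)=0,\qquad\theta\wedge\iota_vd\theta=0\qquad\text{on }\widetilde E_i .
\end{equation}
Indeed, near a general point of $E_i$ the function $z$ is a power of a coordinate $w$. These identities hold on the level sets $w=c$ for $c\neq0$, and hence also for $c=0$.

Suppose that $E_i$ is not exceptional. Then $\theta\wedge(d\theta)^{n-1}\not\equiv0$ on $E_i$, as on every hypersurface of $X$. By \eqref{eq.Characteristic} and the generality of the chosen point, we can write
\begin{equation}
\label{eq.g}
\theta|_{\widetilde E_i}=g_i\,\rho^*\alpha_i ,
\end{equation}
where $\alpha_i$ is a $1$-form on $\Sigma$ such that $\alpha_i\wedge(d\alpha_i)^{n-1}$ has no zeros, and $g_i$ is a holomorphic section of $L$ on $\widetilde E_i$ which does not vanish identically on $\ell_i$. In particular $d_i\geq0$.

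\begin{lem}
\label{lem.Local-Iso}
If $E_i$ is not exceptional, then $r$ is a local isomorphism at every point of $\ell_i$ where $g_i\neq0$.
\end{lem}

\begin{proof}
Suppose not. As $\ell_i$ is general, $r$ fails to be a local isomorphism along a local section $Q$ of $\widetilde E_i\to\Sigma$ on which $g_i\neq0$. By \eqref{eq.g}, the form $\theta\wedge(d\theta)^{n-1}$ has no zeros on $Q$. So $r(Q)$ is a germ of a submanifold of codimension two, which contains no integral germ of dimension $n$.

Since $X$ is smooth, the exceptional locus of $p$ is a divisor. It is a union of components of fibers of $q$. Its image therefore has codimension at least two and is covered by integral subvarieties of dimension $n$. Hence this image does not contain $r(Q)$.

After shrinking $Q$, we may thus assume that $p$ is an isomorphism near $r(Q)$. Then $r$ is locally a proper modification of a manifold, so $Q$ lies in a divisor $E$ contracted by $r$. If $z\not\equiv0$ on $E$, then $E$ comes from blowing up the section $[dz]$. In this case $n\geq2$ and $\theta\wedge d\theta$ vanishes on $E$, hence on $Q$, which is absurd. Otherwise $E$ is one of the $E_j$. Its image has dimension $2n-1$ and contains $r(Q)$, so $\theta\wedge(d\theta)^{n-1}$ is non-zero at a general point of that image. At such a point no non-zero tangent vector satisfies \eqref{eq.Characteristic}. So $r$ contracts the fibers of $E_j\to\Sigma$, which is again absurd.
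\end{proof}

\begin{lem}
\label{lem.Free}
There is an index $i$ such that $E_i$ is not exceptional, $d_i\geq1$, and $r|_{\ell_i}\colon\ell_i\to X$ is a free rational curve.
\end{lem}

\begin{proof}
If $E_i$ is not exceptional and $d_i=0$, then $g_i$ has no zeros on $\ell_i$. By Lemma \ref{lem.Local-Iso}, every $E_j$ such that $\ell_j$ meets $\ell_i$ is then not exceptional. The fiber is connected and has degree $1$, so some non-exceptional $E_i$ has $d_i\geq1$. We drop the index, and we write $\nu=r|_\ell$.

Let $J=T_M/\bC^*$. This vector bundle on $X$ is an extension
\[
0\longrightarrow\cO_X\longrightarrow J\longrightarrow T_X\longrightarrow0,
\]
and $\omega$ is a symplectic form on $J$ with values in $L$. It suffices to show that $\nu^*J$ is nef. Assume that it is not. At a general point of $\ell$, let $P\subset J$ be the preimage of the tangent hyperplane of $r(E)$. Since $T_{\widetilde E}|_\ell$ is globally generated and $H^1(\ell,\cO_\ell)=0$, every vector of $P$ extends to a section of $\nu^*J$. Hence
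\[
\nu^*J=J^+\oplus\cO_{\bP^1}(-a),\qquad a\geq1,
\]
where $J^+$ is nef and generically equal to $P$. The $\omega$-orthogonal of $J^+$ is a line subbundle of degree $a+d\geq2$.

We now compute this subbundle directly. It is the kernel of $\omega$ restricted to $P$. On $M\times_X\widetilde E$ we have $\lambda=\tau g\,\rho^*\alpha$, so the kernel is tangent to the curves over $\ell$ on which $\tau g$ is constant. If $t$ is a local coordinate on $\ell$, it is spanned by
\[
d\nu(\partial_t)-\frac{\partial_tg}{g}\,\tau\partial_\tau .
\]
This vector has simple poles at the zeros of $g$, and it is non-zero elsewhere by Lemma \ref{lem.Local-Iso}. The degree of the subbundle is therefore $2$ minus the number of distinct zeros of $g$ on $\ell$. This is at most $1$, a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop.Conormal}]
Let $\nu\colon\bP^1\to X$ be the free curve given by Lemma \ref{lem.Free}. It is birational onto its image. Let $D_1\subset X$ be the prime divisor containing $r(E_i)$. Note that $D_1$ dominates $B$. Let $\sV$ be a small neighborhood of $\nu$ in $\Hom(\bP^1,X)$. It is smooth, and $\ev\colon\sV\times\bP^1\to X$ is a submersion.

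We first find a function without critical points along $\nu$. Fix a general $t_0\in\bP^1$. Near $\nu(t_0)$ we have $f\circ h=w^e$ for some $e\geq1$, where $w$ is a coordinate defining $D_1$. Put $u(\nu')=w(\nu'(t_0))$ for $\nu'\in\sV$. Then $du$ has no zeros. If $u(\nu')\neq0$, the curve $\nu'$ meets $X^\circ$, and it lies in a fiber of $h$. Indeed, this holds for very general $\nu'$, and hence for all of them by continuity. Thus
\[
u^e=f\circ h\circ\ev\qquad\text{on }\{u\neq0\}\times\bP^1 .
\]
It follows that $du$ vanishes on the fibers of $\ev$, first where $u\neq0$ and then everywhere. So $u$ descends, near each point $\nu(t)$, to a function on $X$ without critical points. We denote it again by $u$. It continues $w$ along $\nu$, its zero set lies in $D_1$, and the set $\{u\neq0\}$ lies in $X^\circ$.

By \eqref{eq.Characteristic}, the curve $\nu$ is tangent to $v_u$. Lemma \ref{lem.Leaf} shows that $\deg\nu^*L=1$ and that $v_u$ has exactly one zero $x$ along $\nu$. We claim that $\dim_xZ_u\geq n+1$. We have $\dim\sV=3n+2$. For $\nu'\in\sV$, consider the inclusion
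\[
H^0\bigl(\bP^1,T_{\bP^1}\otimes\nu'^*L^{-1}\bigr)\subset H^0\bigl(\bP^1,\nu'^*(T_X\otimes L^{-1})\bigr).
\]
As $\nu'$ is free, these spaces form vector bundles of ranks $2$ and $n+1$ on $\sV$. The field $v_u$ defines a section of the second bundle. The locus $\sV_1$ where it lies in the first contains $\nu$ and is cut out by $n-1$ equations. Hence $\dim_\nu\sV_1\geq2n+3$. The members of $\sV_1$ are parametrized leaves of $v_u$. The leaves in $D_1$ near $\nu(t_0)$ depend on $2n-1$ parameters, so $\dim(\sV_1\cap\{u=0\})\leq2n+2$. Thus there are members of $\sV_1$ arbitrarily close to $\nu$ with $u\neq0$, and each of them has a zero of $v_u$ close to $x$. These zeros lie in $X^\circ=\bP T_{Y^\circ}$, where $Z_u$ is locally the section $[du]$ and has dimension $n+1$. The claim follows.

By Lemma \ref{lem.Model}, a neighborhood of $x$ is identified with an open subset of $\bP T_{Z_u}$, with projection $\pi$ to the manifold $Z_u$. In this neighborhood $\{u=0\}=\pi^{-1}(B')$, where $B'=Z_u\cap\{u=0\}$. Over $Z_u\setminus B'$, the fibers of $\pi$ are open subsets of the fibers of $X^\circ\to Y^\circ$. So $X\dashrightarrow Y_0$ factors near $x$ through a meromorphic map $j\colon Z_u\dashrightarrow Y_0$. This map is injective on $Z_u\setminus B'$, because $\theta$ is proportional to $d(f\circ h)$ at only one point of each of those fibers. Since $D_1$ dominates $B$, so does $B'$. Hence $j$ is a local isomorphism at a general point $x'\in B'$. Then $\Phi$ is a local isomorphism at $x'$. As $\theta_{x'}$ is proportional to $du$, we have $\Phi(x')\in\Lambda_B$, as required.
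\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Main}]
Let $Z$ be the indeterminacy locus of $\Phi$. On $X\setminus Z$, the tautological form of $\bP T_Y$ pulls back locally to $g\theta$, with $g$ holomorphic. The Jacobian of $\Phi$ is $g^{n+1}$ up to a unit.

Suppose that $g$ vanishes along a prime divisor $D$. Then $D\subset X\setminus X^\circ$, and the variety $\Phi(D)$ is integral. It dominates the divisor $B$ of Proposition \ref{prop.Conormal}, so it must be equal to $\Lambda_B$. By that proposition, $\Phi$ is then a local isomorphism at a general point of $D$, which is a contradiction.

Hence $\Phi$ is \'etale on $X\setminus Z$. Being bimeromorphic, it embeds $X\setminus Z$ as a Zariski open subset of $\bP T_Y$. This subset contains the general fiber, because $X^\circ=\bP T_{Y^\circ}$.
\end{proof}

\section{Proof of Theorem \ref{thm.Examples}}
\label{s.Examples}

Compactifications of dihedral quotients of $\PGL_2$ occur in the work of Hitchin \cite{Hitchin1,Hitchin2} as twistor spaces of Einstein orbifolds. We obtain smooth contact compactifications by a surgery on a quotient of $\bP^3$.

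\subsection{A contact surgery}

Let $m\geq1$ and $w$ be integers with $m+w>0$. The group $G_{m,w}=\{(s,t)\in(\bC^*)^2\mid s^w=t^m\}$ acts on pairs $(x,u)\in\bC^2\times\bC^2$ by $(sx,tu)$. Put
\[
W(m,w)=\{x\neq0\}/G_{m,w},\qquad \lambda_{m,w}=m\det(x,du)+w\det(u,dx).
\]
The form $\lambda_{m,w}$ is $\SL_2$-invariant, vanishes on the orbits of $G_{m,w}$, and transforms by the character $st$. Its differential $(m+w)(dx_1\wedge du_2-dx_2\wedge du_1)$ is symplectic. So it defines a contact structure on the quotient of any open set on which $G_{m,w}$ acts freely and properly. Let $C\subset W(m,w)$ be the curve $u=0$. The action is free away from $C$.

\begin{lem}
\label{lem.Surgery}
For every $k\geq1$, the curve $C\subset W(k,k)$ can be replaced by a compact analytic set, through an $\SL_2$-equivariant bimeromorphic transformation, so that the resulting space is a contact manifold.
\end{lem}

\begin{proof}
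Put $\delta=\det(x,u)$. The space $W(k,k)$ is a bundle over $\bP^1=\{[x]\}$. Its fiber over $x=(1,q)$ is the toric surface $\bC^2/\mu_k$, where $\bC^2$ has coordinates $(u_1,\delta)$ and $\mu_k$ acts by scalars. The corresponding lattice is $\bZ^2+\bZ\frac1k(1,1)$. We subdivide the positive quadrant by the rays through
\[
\rho_i=(0,1)+\tfrac ik(1,1),\qquad 0\leq i\leq k+1 .
\]
Changes of chart and elements of $\SL_2$ act on the fibers by maps of the form $(u_1,\delta)\mapsto(au_1+b\delta,c\delta)$. These preserve the valuations $\rho_i$, which give a larger weight to $\delta$ than to $u_1$. We thus get an equivariant modification $\widetilde W\to W(k,k)$, which is an isomorphism outside $C$. Let $D_i$ be the divisor corresponding to $\rho_i$. The cones $\langle\rho_{i-1},\rho_i\rangle$ are smooth.

For $0\leq i\leq k+1$, the formula $(x,u)\mapsto(x,\delta^{i/k}u)$ defines a morphism
\[
\varphi_i\colon W(k+i,k-i)\longrightarrow W(k,k).
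\]
On the lattices of the fibers it sends $(1,0)$, $(0,1)$ and $\frac1{k+i}(1,1)$ to $(1,0)$, $\rho_i$ and $\frac1k(1,1)$. So $\varphi_i$ is birational, and it identifies the divisor $\{\delta=0\}$ birationally with $D_i$. Using $d\delta=\det(x,du)-\det(u,dx)$, we find
\[
\varphi_i^*\lambda_{k,k}=\delta^{i/k}\lambda_{k+i,k-i}.
\]
Hence the contact structure extends, as a contact structure, over the general point of each $D_i$. By Hartogs' theorem it extends over the whole smooth locus of $\widetilde W$.

The last cone $\langle\rho_{k+1},(1,0)\rangle$ gives an open subset $W(2k+1,-1)\subset\widetilde W$, and the singular locus of $\widetilde W$ is the curve $u=0$ in this subset. Here $G_{2k+1,-1}=\bC^*$ acts with weight $2k+1$ on $x$ and weight $-1$ on $u$. The quotients $\{x\neq0\}/\bC^*$ and $\{u\neq0\}/\bC^*$ are proper over the affine quotient of $\bC^4$, and they agree outside the compact curves $u=0$ and $x=0$. We replace the first by the second. As $\bC^*$ acts freely on $\{u\neq0\}$, the result of this flip is smooth, and $\lambda_{2k+1,-1}$ extends the contact structure to it.
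\end{proof}

\subsection{The threefolds}

\begin{proof}[Proof of Theorem \ref{thm.Examples}]
We regard $\bP^3$ as the space of $2\times2$ matrices with columns $x,u$, with the contact form $\lambda_{1,1}$. The group $\PGL_2$ acts by left multiplication. The maps
\[
(x,u)\longmapsto(\zeta x,\zeta^{-1}u)\quad(\zeta^{2k}=1),\qquad (x,u)\longmapsto(u,x)
\]
preserve $\lambda_{1,1}$ and commute with this action. They generate a dihedral group $\Gamma$ of order $2k$ acting on $\bP^3$. The points with non-trivial stabilizer form finitely many disjoint lines, of two kinds.

The first kind consists of the lines $u=\zeta x$ with $\zeta^{2k}=1$. Their stabilizers have order two and act trivially on $L$ along them. So $\bP^3/\Gamma$ has transversal $A_1$-singularities along their images, and a local contact form descends to the quotient. We blow up these images. This resolution is crepant, so the form extends to a contact form on it.

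The second kind consists of the lines $u=0$ and $x=0$, which are exchanged by $\Gamma$. Near their common image, $\bP^3/\Gamma$ is isomorphic to a neighborhood of $C$ in $W(k,k)$. There we apply Lemma \ref{lem.Surgery}.

We obtain a compact contact manifold $X_k$. It is bimeromorphic to $\bP^3/\Gamma$, so it is Moishezon and rationally connected. It contains $\PGL_2/\Gamma$ as an open orbit. At the identity matrix, the contact plane is the space of off-diagonal matrices. The stabilizer $\Gamma$ acts on it by conjugation, and this representation is irreducible since $k\geq3$. Hence $\cD$ contains no $\PGL_2$-invariant line field on the open orbit.

A $\bP^1$-bundle structure on a Zariski open subset of a compact contact threefold has integral fibers, because $L$ has degree one on them. The small deformations of a fiber are fibers, so the line field tangent to the fibers is invariant under every connected group of automorphisms. Thus no equivariant contact model of $X_k$ has such a structure. Together with Theorem \ref{thm.Submersion}, this proves (2).

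Finally, let $X'$ be a K\"ahler contact manifold as in (1). It is Moishezon, and hence projective. By \cite{Ye}, it is either $\bP^3$ or the projectivized tangent bundle of a surface, and we have just excluded the second case. An action of $\PGL_2$ on $\bP^3$ with an open orbit comes from one of the $\SL_2$-modules $\bC^2\oplus\bC^2$ and $S^3\bC^2$. The stabilizer of a general point then has order $1$ or $6$, respectively. Since $2k\geq8$, this proves (1).
\end{proof}

\end{document}
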